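\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\K}{\mathbf K}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\KE}{\mathrm{KE}}
\newcommand{\Zsm}{Z^{\mathrm{sm}}}
\newcommand{\Zss}{Z^{\mathrm{ss}}}
\newcommand{\git}{/\!\!/}
\newcommand{\ov}{\overline}

\begin{document}

\title[Moduli of smoothable K\"ahler--Einstein Fano varieties]
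{A short proof of the moduli theorem for smoothable K\"ahler--Einstein Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Wang and Xu on smoothings of a
K-polystable $\QQ$-Fano variety: the general fiber is K-semistable, the
K-polystable filling is unique, and it is the Gromov--Hausdorff limit of the
K\"ahler--Einstein fibers. We then construct the good moduli space of smoothable
K-semistable $\QQ$-Fano varieties and show that it is a projective scheme. The
proof uses the partial $C^0$-estimate and the smooth continuity method. It needs
no cone metrics, and none of the algebraic theory of K-stability in families.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A family of canonically polarized manifolds over a punctured curve has, after a
base change, a unique stable limit. This is the reason why their moduli space has
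a natural compactification. A family of Fano manifolds usually has many klt Fano
limits, and one needs a rule for choosing among them. K-stability provides an
algebraic rule. When the fibers are K\"ahler--Einstein, Gromov--Hausdorff
convergence provides a metric one \cite{DS14}. Li, Wang and Xu \cite{LWX19} proved
that the two rules agree, and built a proper moduli space on this fact. The purpose
of this paper is to give a simpler proof of their results.

\subsection{Main results}

The first theorem is \cite[Theorem 1.1]{LWX19}.

\begin{thm}\label{main}
Let $\cX\to S$ be a flat projective family over a pointed smooth curve $(S,0)$.
Assume that
\begin{enumerate}
\item $-K_{\cX/S}$ is $\QQ$-Cartier and relatively ample;
\item $\cX_s$ is smooth for $s\neq0$, and $\cX_0$ is klt;
\item $\cX_0$ is K-polystable.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(i)]
\item For all $s$ in a Zariski neighborhood of $0$, the fiber $\cX_s$ is
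K-semistable, and it is K-stable if $\Aut(\cX_0)$ is discrete.
\item If $\cX'\to S$ also satisfies (1)--(3) and is isomorphic to $\cX$ over
$S\setminus\{0\}$, then $\cX'_0\cong\cX_0$.
\item $\cX_0$ has a weak K\"ahler--Einstein metric. If $\cX_s$ is K-polystable for
all $s\ne0$, then the $\cX_s$, with any K\"ahler--Einstein metrics, converge to
$\cX_0$ with this metric in the Gromov--Hausdorff sense as $s\to0$.
\end{enumerate}
\end{thm}

The second is \cite[Theorem 1.3]{LWX19}, with ``proper'' improved to
``projective''. The improvement was first obtained in \cite{XZ20}.

\begin{thm}\label{moduli}
Fix the anticanonical Hilbert polynomial of a Fano manifold, and let $r$ be
sufficiently divisible. Let $Z^*$ be the seminormalization of the locus in the
Hilbert scheme of the $\QQ$-Gorenstein smoothable K-semistable $\QQ$-Fano
varieties with this polynomial, embedded in $\PP^N$ by $|-rK|$. Then
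$[Z^*/\mathrm{SL}(N+1)]$ has a good moduli space. It is a seminormal projective
scheme, it does not depend on $r$, and its points are the isomorphism classes of
the K-polystable members.
\end{thm}

Here is the idea. We consider all smooth metrics with $\Ric\omega>t\omega$, for
$t$ close to $1$. Their Hilbert points, taken with respect to orthonormal bases,
lie close to a compact set $\Sigma$ of K\"ahler--Einstein varieties. The proof of
Theorem \ref{main} consists of three observations.

\smallskip
\emph{An estimate.} Along a smoothing of a K-semistable variety, such metrics
exist for each $t<1$, and some of them have orthonormal bases that stay bounded as
$s\to0$. After the partial $C^0$-estimate, this comes down to the inequality of
arithmetic and geometric means on the central fiber. It ties the given central
fiber directly to $\Sigma$.

\emph{A gap.} The CM line bundle is equivariantly trivial on a Luna chart around a
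point of $\Sigma$. This bounds the Ding functional, so a Fano manifold with one
such metric is already K-semistable.

\emph{Connectedness.} On a fixed manifold these metrics form a connected set. We
follow this set in a Luna chart, where invariant functions prevent it from leaving
a neighborhood of the center. This gives uniqueness.

\smallskip
Because the last argument takes place in the chart, it also shows that the chart is
injective on an invariant neighborhood of its center. The existence of the good
moduli space follows quickly. To see that it is a scheme, we bound the
Weil--Petersson form from below by H\"ormander's estimate.

Section \ref{s-pre} states the results that we quote. The deepest is the partial
$C^0$-estimate. Those on K-stability concern one variety at a time, and the
Yau--Tian--Donaldson theorem is not among them. Section \ref{s-limit} introduces
$\Sigma$, Section \ref{s-estimate} proves the estimate, and Section \ref{s-nearby}
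completes the proof of Theorem \ref{main}. Theorem \ref{moduli} is proved in
Section \ref{s-moduli}. The appendix contains a standard lemma on fiber integrals.

\begin{rem}[Earlier work]
The proof in \cite{LWX19}, like the independent work \cite{SSY16}, deforms the cone
angle along an auxiliary divisor; see also \cite{Oda15}. It uses the conical theory
of \cite{CDS15}, the ascending chain condition for log canonical thresholds, an
analysis of limits of orbits, and the constructibility of a stability threshold.
None of these steps occurs here. The conical version of Theorem \ref{main}, which
is an intermediate result there, is neither used nor reproved.

Today one can also deduce both theorems from \cite{DS14} and the general theory
\cite{BX19,ABHLX20,BLX22,Xu20,XZ20,Li22,LXZ22}; a more direct proof of properness
is in \cite{BLXZ25}. That theory covers non-smoothable varieties, which we do not,
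but it rests on boundedness of complements and higher rank finite generation. When
$\cX_0$ is K\"ahler--Einstein with discrete automorphism group, openness in the
analytic topology and uniform estimates are proved by pluripotential theory in
\cite{PT23}.

Several of our tools are borrowed. Limits of almost K\"ahler--Einstein metrics are
studied in \cite{TW15,JWZ17,DaSz16}. The passage from basis type divisors to the
Ding functional follows \cite{RTZ21} and K.~Zhang \cite{ZhK21}, which is the work
closest to Section \ref{s-estimate}. Rescaling convex segments to a ray is the
method of \cite{BBJ21}, and Lemma \ref{delta-open} is a variant of a step in
\cite{BL22}. The existence of the gap is known \cite{BLZ22,BLX22}. Linear slices
were brought into the subject in \cite{Don12}, and were combined with connectedness
in \cite{LWX19,SSY16,DS17}. The metric on the CM line bundle comes from
\cite{Ber16,LWX18}. What is new here, to the best of our knowledge, is the
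estimate along a degenerating family by this method, the two arguments in the Luna
chart, and the lower bound for the Weil--Petersson form.
\end{rem}

\section{Preliminaries}\label{s-pre}

We work over $\CC$ and fix the dimension $n$. Topological words refer to the
analytic topology unless we say Zariski. A constructible set has the same closure
in both topologies, and each point of the closure is reached along an algebraic
curve in the set. K-stability is defined by normal test configurations, as in
\cite{LWX19}. We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and all K\"ahler
forms and Ricci forms lie in $c_1(X)$.

\subsection{A single Fano variety}

Let $X$ be normal with $-K_X$ ample and $\QQ$-Cartier, and put $V=(-K_X)^n$. Let
$\psi$ be a smooth weight on $-K_X$ whose curvature $\theta$ is K\"ahler. The
measure $e^{-\psi}$ has finite mass exactly when $X$ is klt, that is, $\QQ$-Fano.
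In that case let $\mu$ be its normalization to mass one. For bounded $\theta$-psh
$\varphi$ and $0<t\le1$, put $\omega_\varphi=\theta+dd^c\varphi$,
$\MA(\varphi)=V^{-1}\omega_\varphi^n$, and
\[
E(\varphi)=\frac1{(n+1)V}\sum_{j=0}^n\int\varphi\,\omega_\varphi^j\wedge\theta^{n-j},
\qquad L_t(\varphi)=-\frac1t\log\int e^{-t\varphi}\mu,\qquad D_t=L_t-E .
\]
Both $E$ and $L_t$ are $1$-Lipschitz for the sup norm. By H\"older's inequality
$D_t$ is non-increasing in $t$. We call $\omega_\varphi$ a \emph{weak
K\"ahler--Einstein metric} if $\MA(\varphi)$ is proportional to $e^{-\varphi}\mu$.

If $s_1,\dots,s_d$ is a basis of $H^0(X,-mK_X)$, the divisor
$\frac1{md}\sum\{s_j=0\}$ is said to be of \emph{$m$-basis type}. Let
$\delta_m(X)$ be the minimum of the log canonical thresholds of these divisors.

\begin{thm}\label{single}
Let $X$ be a $\QQ$-Fano variety with $rK_X$ Cartier.
\begin{enumerate}
\item \textup{\cite{FO18,BJ20}} The limit $\lim_{k}\delta_{rk}(X)$ exists. It is
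at least $1$ if and only if $X$ is K-semistable.
\item \textup{\cite{Ber16,BBEGZ19,CDS15}} If $X$ has a weak K\"ahler--Einstein
metric, then the metric is unique up to automorphisms, $\Aut(X)$ is reductive, and
$X$ is K-polystable.
\end{enumerate}
\end{thm}

On a Fano manifold we use Aubin's equation
\begin{equation}\label{aubin}
\MA(\varphi_t)=e^{-t\varphi_t}\mu,\qquad\text{so that}\qquad
\Ric\omega_{\varphi_t}=t\,\omega_{\varphi_t}+(1-t)\theta .
\end{equation}

\begin{thm}\label{classical}
Let $X$ be a Fano manifold.
\begin{enumerate}
\item \textup{\cite{Aub84,BM87,Sze11}} There is $R(X)\in(0,1]$, independent of
$\theta$, such that for $t\in(0,1)$ equation \eqref{aubin} is solvable exactly when
$t<R(X)$. The solution is unique and depends smoothly on the data. If $R(X)<1$,
then
\[
(I-J)(\varphi_t):=E(\varphi_t)-\int\varphi_t\MA(\varphi_t)\longrightarrow\infty
\quad\text{as }t\nearrow R(X).
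\]
\item \textup{\cite{Bern15}} The solution $\varphi_t$ minimizes $D_t$. If
$u_{\operatorname{Re}\tau}(x)$ is smooth and $\theta$-psh jointly in $(x,\tau)$,
then $L_t(u_\tau)$ is convex in the real variable $\tau$.
\end{enumerate}
\end{thm}

We have $R(X)\ge\min\{1,\alpha(X)\}$ by \cite{Tia87}, and the $\alpha$-invariant is
bounded below because Fano $n$-folds form a bounded family \cite{KMM92}. So we can
fix $\beta=\beta(n)>0$ with $R(X)>\beta$ for all $X$. If
$\Ric\omega\ge\beta\omega$, the lower bound for the Green function \cite{BM87}
gives
\begin{equation}\label{green}
\sup_X u\le V^{-1}\int u\,\omega^n+C(n)\qquad\text{for every $\omega$-psh }u .
\end{equation}

\subsection{The partial $C^0$-estimate}

The next theorem is due to Donaldson and Sun \cite[\S\S2--4]{DS14} under two-sided
Ricci bounds, and to Liu and Sz\'ekelyhidi \cite[Theorems 1.1 and 1.2]{LS22} in
general. The $L^2$ norms use a Hermitian metric of curvature $r\omega$ and the
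measure $V^{-1}\omega^n$.

\begin{thm}\label{pc0}
For $r$ sufficiently divisible, depending only on $n$, there is a constant $C$ with
the following properties. Let $(X,\omega)$ be a Fano $n$-fold with
$\Ric\omega\ge\beta\omega$. Then an orthonormal basis $y_0,\dots,y_N$ of
$H^0(X,-rK_X)$ embeds $X$ in $\PP^N$, and
\begin{equation}\label{bergman}
C^{-1}\le\sum|y_j|^2\le C,\qquad|\nabla y_j|\le C .
\end{equation}
Any sequence $(X_i,\omega_i)$ so embedded has a subsequence with a
Gromov--Hausdorff limit $X_\infty$, along which the embeddings converge uniformly
to a homeomorphism from $X_\infty$ onto a normal variety $Y\subset\PP^N$, and
$X_i\to Y$ in the Hilbert scheme. Replacing $r$ by a multiple does not change the
isomorphism class of $Y$. If the $\omega_i$ are K\"ahler--Einstein, then $X_\infty$
is the completion of $Y^{\rm reg}$ for a weak K\"ahler--Einstein metric on $Y$.
\end{thm}

(Convergence of cycles to a normal variety implies convergence in the Hilbert
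scheme, by \cite[III.9.11]{Har77}.)

\subsection{The Hilbert scheme and the CM line bundle}

Fix such an $r$ and a Hilbert polynomial. Put $G=\mathrm{SL}(N+1)$ and
$\K=\mathrm{SU}(N+1)$. Let $\Zsm$ be the locus in the Hilbert scheme of Fano
manifolds embedded by the complete system $|-rK|$, and let $\ov Z$ be its reduced
closure. Write $X_z$ for the fiber over $z$, and $\theta_z$ for $1/r$ times the
Fubini--Study form on $X_z$.

Over the open set where $X_z$ is normal, we have
$\cO(-rK_{\cX/\ov Z})\cong\cO(1)$ locally on the base. Indeed, over a curve whose
general point has this property the two differ by a sum of fibers, and over a
reduced base the Cartier property can be tested on curves \cite[Ch.~4]{Kol23}. So
this family is $\QQ$-Gorenstein, and being klt is a Zariski open condition in it,
also for pairs. Let $Z\subset\ov Z$ be the Zariski open set where $X_z$ is klt and
spans $\PP^N$. By Kawamata--Viehweg vanishing these varieties are embedded by
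complete linear systems. Thus the $G$-orbits in $Z$ are the isomorphism classes,
and the stabilizer $G_z$ is a finite extension of $\Aut(X_z)$. A \emph{smoothing}
is a morphism $s\mapsto z(s)$ from a pointed smooth curve to $Z$ with
$z(s)\in\Zsm$ for $s\ne0$. Every point of $Z$ is the center $z(0)$ of a smoothing.

Let $\lambda=\langle-rK,\dots,-rK\rangle^{-m}$ be a negative power of the Deligne
pairing on $Z$. If a one-parameter subgroup degenerates $z$ to $z_0\in Z$, its
weight on $\lambda_{z_0}$ is a fixed nonzero multiple of the Donaldson--Futaki
invariant (see \cite{Ber16}). So the identity component of $G_z$ acts trivially on
$\lambda_z$ when $X_z$ is K-semistable. The number of components of $G_z$ is
bounded, and we choose $m$ so that all of $G_z$ then acts trivially.

A weight $\phi$ on $-K_{X_z}$ induces the Deligne norm $\|\cdot\|_\phi$ on
$\lambda_z$. Put $\kappa=(n+1)r^{n+1}V$. For $0\ne e\in\lambda_z$ and
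$\omega=dd^c\phi$ define
\[
D(\omega,e)=-\frac1{m\kappa}\log\|e\|_\phi^2-\log\int e^{-\phi}.
\]
This does not depend on the embedding. If $\phi=\psi+\varphi$ with
$dd^c\psi=\theta_z$, the change of metric formula reads
\begin{equation}\label{ding}
D(\omega,e)=-\frac1{m\kappa}\log\|e\|_\psi^2-E(\varphi)-\log\int e^{-\psi-\varphi}
=D(\theta_z,e)+D_1(\varphi).
\end{equation}
The Deligne pairing of $\cO(1)$ with the Fubini--Study metric is the Chow line
bundle with the Chow norm, which is continuous on $\ov Z$ \cite{ZhS96}. In
particular $\|\cdot\|_\psi$ is continuous in $z$ when $\psi$ comes from a local
isomorphism $\cO(-rK)\cong\cO(1)$.

\section{Limits of almost K\"ahler--Einstein metrics}\label{s-limit}

We call $z$ a \emph{Tian point} of a metric $\omega$ on $X_z$ if the homogeneous
coordinates are $L^2$-orthonormal up to a common factor.

\begin{defn}
For $z\in\Zsm$ and $\beta\le t<1$, let $A_t(z)$ be the set of $g\in G$ such that
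$gz$ is a Tian point of a metric with $\Ric\omega>t\omega$. Put
\[
\Sigma_t=\ov{\{gz: z\in\Zsm,\ g\in A_t(z)\}}\subset\ov Z,
\qquad\Sigma=\bigcap_{t<1}\Sigma_t .
\]
\end{defn}

The sets $\Sigma_t$ are compact and $\K$-invariant, and they decrease with $t$.
So each neighborhood of $\Sigma$ contains some $\Sigma_t$. Note also that
$A_t(gz)g=A_t(z)$.

\begin{lem}\label{connected}
The set $A_t(z)$ is nonempty exactly when $t<R(X_z)$, and it is then connected.
\end{lem}

\begin{proof}
A metric satisfies $\Ric\omega>t\omega$ if and only if it solves \eqref{aubin} for
some K\"ahler form $\theta$. By Theorem \ref{classical}(1), for $t<R(X_z)$ these
metrics are a continuous image of the convex set of all $\theta$. Each metric
determines a coset $\K g$ continuously, and $\K$ is connected.
\end{proof}

\begin{prop}\label{limit}
Let $z_i\in\Zsm$ be a Tian point of $\omega_i$, where $\Ric\omega_i>t_i\omega_i$
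and $t_i\to1$. Suppose $z_i\to x$. Then $x\in Z$, and $x$ is a Tian point of a weak
K\"ahler--Einstein metric $\omega_\KE$. If $e_i\in\lambda_{z_i}$ converge to
$e\neq0$, then $D(\omega_i,e_i)\to D(\omega_\KE,e)$.
\end{prop}

\begin{proof}
By Theorem \ref{pc0}, $X_x$ is normal. Let $\psi$ be the Fubini--Study weight given
by an isomorphism $\cO(-rK)\cong\cO(1)$ near $x$. Write
$\omega_i=dd^c(\psi+u_i)$, normalized so that the coordinates $y_j$ are
orthonormal. Then $e^{-ru_i}=\sum|y_j|^2$. By \eqref{bergman} the $u_i$ are
uniformly bounded and uniformly Lipschitz for $\omega_i$. So a subsequence
converges uniformly to a continuous $\theta_x$-psh function $u$ on $X_x$. By
Bedford--Taylor theory the measures $\omega_i^j\wedge\theta_{z_i}^{n-j}$ converge
to $\omega_u^j\wedge\theta_x^{n-j}$ along $X_x^{\rm reg}$. The limits have full
mass $V$ there, so the convergence holds weakly on $\PP^N$. Hence
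$E(u_i)\to E(u)$, and the coordinates are orthonormal for $\omega_u$. In particular
$X_x$ spans $\PP^N$.

Write $e^{-\psi-u_i}=c_ie^{h_i}\MA(u_i)$ with $c_i>0$ and $\sup h_i=0$. Then
$dd^ch_i=\Ric\omega_i-\omega_i\ge-(1-t_i)\omega_i$, so \eqref{green} gives
\[
0\le\int(1-e^{h_i})\MA(u_i)\le-\int h_i\MA(u_i)\le C(1-t_i).
\]
Thus $c_i^{-1}e^{-\psi-u_i}\to\MA(u)$ weakly. On the other hand
$e^{-\psi-u_i}\to e^{-\psi-u}$ locally along $X_x^{\rm reg}$. It follows that $c_i$
has a limit $c\in(0,\infty)$, that $e^{-\psi-u}=c\MA(u)$, and that
$\int e^{-\psi-u_i}\to c$. So $X_x$ is klt, $\omega_u$ is weak K\"ahler--Einstein,
and each term of \eqref{ding} converges. The limit $D(\omega_u,e)$ does not depend
on the subsequence, since $\omega_u$ is unique up to $G_x$, which fixes $e$.
\end{proof}

Together with Theorem \ref{single}(2), this shows that for $x\in\Sigma$ the variety
$X_x$ is K-polystable, $G_x$ is reductive, and
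\begin{equation}\label{oneorbit}
Gx\cap\Sigma=\K x .
\end{equation}

\section{The continuity method along a smoothing}\label{s-estimate}

We take $k$ so large that the spaces $H^0(X_z,\cO(k))$ form a vector bundle $\cE_k$
on $\ov Z$ which is a quotient of the trivial bundle of forms of degree $k$. Let
$d$ be its rank. We give $\cE_k$ the quotient Hermitian metric.

\begin{lem}\label{delta-open}
For each $c>0$, the set $\{z\in Z:\delta_{rk}(X_z)>c\}$ is Zariski open.
\end{lem}

\begin{proof}
In the frame bundle of $\cE_k$, consider the Zariski closed set of bases whose
divisor $\Delta$ makes $(X_z,c\Delta)$ non-klt. Its image is the complement of our
set, which is therefore constructible. Order such a basis by decreasing order of
vanishing along a non-klt place. The Gram--Schmidt process does not lower these
orders. So the complement is also the image of a closed subset of the unitary frame
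bundle, and hence it is closed.
\end{proof}

\begin{prop}\label{estimate}
For each $t\in[\beta,1)$ there is a $G$-invariant Zariski open set $U_t\subset Z$,
containing all K-semistable points, with the following property. If $z(s)$ is a
smoothing with $z(0)\in U_t$, then some compact subset of $G$ meets $A_t(z(s))$ for
all small $s\ne0$.
\end{prop}

\begin{proof}
Let $z\in\Zsm$, let $\omega_\varphi=\theta_z+dd^c\varphi$ satisfy
$\Ric\omega_\varphi\ge\beta\omega_\varphi$, and let $g\in G$ carry $z$ to a Tian
point of this metric. Choose unitary coordinates $x_j$ in which $g^*g$ is diagonal,
with eigenvalues $e^{ra_j}$, where $a_0\ge\dots\ge a_N$ and $\sum a_j=0$. Put
$\ell=a_0-a_N$; this is a proper function of $g$. Pointwise norms in this proof are
Fubini--Study norms. Normalize $\varphi$ so that the sections $e^{ra_j/2}x_j$ are
orthonormal. Then \eqref{bergman} says that
\begin{equation}\label{close}
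|\varphi-\varphi_g|\le C,\qquad\text{where}\quad
\varphi_g=\frac1r\log\sum e^{ra_j}|x_j|^2\in[a_N,a_0].
\end{equation}
The constants below do not depend on $z$ or $\varphi$.

\smallskip\noindent\emph{Step 1: an upper bound for the energy.}
The function $a_N+\frac1r\log|x_N|^2-\varphi$ is $\omega_\varphi$-psh. Its supremum
is at least $0$, since $e^{ra_N/2}x_N$ has $L^2$ norm one. By \eqref{green} and
$|x_N|\le1$ we get $\int\varphi\MA(\varphi)\le a_N+C$. Estimating the other $n$
terms of $E$ by $\sup\varphi\le a_0+C$, we obtain
\begin{equation}\label{step1}
E(\varphi_g)\le a_0-\frac{\ell}{n+1}+C .
\end{equation}

\smallskip\noindent\emph{Step 2: the energy in degree $k$.}
The space $H^0(X_z,\cO(k))$ has a second Hermitian metric, pulled back by $g$ from
the fiber of $\cE_k$ at $gz$. Choose an orthonormal basis $s_j$ for the first
metric such that $e^{rkb_j/2}s_j$ is orthonormal for the second. Since both are
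quotient metrics,
\[
a_N\le b_j\le a_0,\qquad\sum|s_j|^2=1,\qquad
\varphi_g=\frac1{rk}\log\sum e^{rkb_j}|s_j|^2 .
\]
Let $\bar b$ be the mean of the $b_j$. We claim that
\begin{equation}\label{step2}
|E(\varphi_g)-\bar b|\le C_0\,\ell/k+C_k,\qquad\text{with $C_0$ independent of }k.
\end{equation}
For a $G$-line bundle $\mathcal L$ on $\ov Z$ with a continuous metric, put
$F_{\mathcal L}=\log(\|e\|^2/\|ge\|^2)$, where $0\ne e\in\mathcal L_z$. As $\ov Z$
is compact, a change of metric changes $F_{\mathcal L}$ by a bounded amount. Also
$F_{\mathcal L}=O(\ell+1)$, because $g$ is a product of at most $\ell+1$ elements
of a fixed compact set. The Knudsen--Mumford expansion \cite{KnM76,PRS08} gives
$G$-line bundles $\mathcal L_j$ with
$\det\cE_k\cong\bigotimes_{j=0}^{n+1}\mathcal L_j^{\binom kj}$, where
$\mathcal L_{n+1}$ is the Deligne pairing of $\cO(1)$. Now
$F_{\det\cE_k}=rkd\,\bar b$ and $F_{\mathcal L_{n+1}}=\kappa E(\varphi_g)$, so
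\[
rkd\,\bar b=\binom k{n+1}\kappa E(\varphi_g)+O(k^n\ell)+O_k(1).
\]
Both $rkd$ and $\binom k{n+1}\kappa$ equal $(rk)^{n+1}V/n!+O(k^n)$, and
$|E(\varphi_g)|\le\ell$. This proves \eqref{step2}.

\smallskip\noindent\emph{Step 3: the set $U_t$.}
By openness of klt and noetherianity, there is $\gamma\in(0,1)$ such that
$(X_z,\frac\gamma rH)$ is klt for every $z\in Z$ and every hyperplane section $H$.
Put $\alpha=\gamma(1-\sqrt t)$. Let $U_t$ be the union of the sets
$\{\delta_{rk}>\sqrt t\}$ over all large $k$ satisfying
\begin{equation}\label{choice}
C_0/k<\alpha/(n+1).
\end{equation}
It is Zariski open by Lemma \ref{delta-open}, and it contains the K-semistable
points by Theorem \ref{single}(1). Given the smoothing, fix such a $k$ for $z(0)$.
Taking a convex combination of two klt pairs, we see that
\begin{equation}\label{klt}
(X_{z(0)},\tfrac\alpha rH+t\Delta)\ \text{ is klt for all $H$ and all $\Delta$ of
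$rk$-basis type.}
\end{equation}

\smallskip\noindent\emph{Step 4: if $z=z(s)$ with $s\ne0$ small and
$D_t(\varphi)\le0$, then $\ell$ is uniformly bounded.}
Otherwise there is a sequence of such data with $s\to0$ and $\ell\to\infty$. Along
a subsequence, the bases $(x_j)$ and $(s_j)$ converge to bases on $X_{z(0)}$, and
\[
a_j/\ell\to a_j',\qquad b_j/\ell\to b_j',\qquad E(\varphi_g)/\ell\to E' .
\]
Consider
\[
u_\tau=\frac\alpha r\log\sum e^{r\tau a_j/\ell}|x_j|^2
+\frac{1-\alpha}{rk}\log\sum e^{rk\tau b_j/\ell}|s_j|^2 .
\]
Then $u_0=0$ and $u_\ell=\varphi_g$. By convexity, \eqref{close} and
$D_t(\varphi)\le0$, we have
\[
\frac{L_t(u_\tau)}\tau\le\frac{L_t(\varphi_g)}\ell\le\frac{E(\varphi_g)+C}\ell
\qquad(0<\tau\le\ell).
\]
For fixed $\tau$, the functions $u_\tau$ converge uniformly to the function
$u'_\tau$ on $X_{z(0)}$ defined by the limiting data. The measures $\mu$ converge
weakly by Lemma \ref{measures}. Hence $L_t(u'_\tau)\le\tau E'$ for all $\tau>0$.

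On $X_{z(0)}$, the inequality of arithmetic and geometric means gives
\[
u'_\tau\ge\tau\bigl(\alpha a'_0+(1-\alpha)\bar b'\bigr)+v,\qquad
v=\frac\alpha r\log|x_0|^2+\frac{1-\alpha}{rkd}\sum\log|s_j|^2 .
\]
By \eqref{klt}, $\int e^{-tv}\mu<\infty$. Let $\tau\to\infty$ and use
\eqref{step1} and \eqref{step2}:
\[
E'\ge\alpha a'_0+(1-\alpha)\bar b'\ge E'+\frac\alpha{n+1}-\frac{C_0}k .
\]
This contradicts \eqref{choice}.

\smallskip\noindent\emph{Step 5: conclusion.}
Let $s\ne0$ be small. If $\varphi_{t'}$ solves \eqref{aubin} on $X_{z(s)}$ with
$\theta=\theta_{z(s)}$ and $\beta\le t'\le t$, then
$D_t(\varphi_{t'})\le D_{t'}(\varphi_{t'})\le D_{t'}(0)=0$. So Step 4 bounds $\ell$,
and \eqref{close} bounds
$(I-J)(\varphi_{t'})\le\operatorname{osc}\varphi_{t'}$. By Theorem
\ref{classical}(1), $R(X_{z(s)})>t$. The solution $\varphi_t$ now gives an element
of $A_t(z(s))$ with $\ell$ bounded independently of $s$.
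\end{proof}

Letting $s\to0$, or taking a constant smoothing, we get
\begin{equation}\label{Ut}
U_t\subset G\Sigma_t,\qquad\text{and}\qquad R(X_z)>t\ \text{ for }z\in U_t\cap\Zsm .
\end{equation}

\begin{cor}\label{semistable}
For $z\in Z$, the variety $X_z$ is K-semistable if and only if $\ov{Gz}$ meets
$\Sigma$.
\end{cor}

\begin{proof}
If $X_z$ is K-semistable, then $\ov{Gz}$ meets every $\Sigma_t$ by \eqref{Ut}, so
it meets $\Sigma$. If $x\in\ov{Gz}\cap\Sigma$, then
$\delta_{rk}(X_z)\ge\delta_{rk}(X_x)$ for large $k$ by Lemma \ref{delta-open}, and
Theorem \ref{single}(1) applies.
\end{proof}

\section{The nearby fibers of a K-polystable variety}\label{s-nearby}

\subsection{Charts}

We begin with a standard form of Luna's construction \cite{Lun73,Don12}.

\begin{lem}\label{chart}
For each $x\in\Sigma$ there are an affine $G$-scheme $W=G\times_{G_x}Y$, an
equivariant \'etale map $f:W\to Z$, and a point $o\in f^{-1}(x)$ whose orbit is
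closed and maps isomorphically onto $Gx$. Moreover, $f^*\lambda$ has a
$G$-invariant nowhere vanishing section $\sigma$.
\end{lem}

\begin{proof}
Embed $\ov Z$ equivariantly in a projective space $\PP$. As $G_x$ is reductive, $x$
is the origin of an affine chart of $\PP$ on which $G_x$ acts linearly. Let $Y_0$
be a $G_x$-stable complement to $T_x(Gx)$ in this chart. The map
$G\times_{G_x}Y_0\to\PP$ is \'etale along the closed orbit of $o=[1,0]$. Restrict it
to the preimage of $\ov Z$. Invariant functions separate disjoint invariant closed
sets, so by inverting one we can remove the non-\'etale locus and the preimage of
$\ov Z\setminus Z$. Since $G_x$ acts trivially on $\lambda_x$, the bundle
$f^*\lambda$ has a nonzero invariant section on $Go$. By reductivity of $G$ it
extends to an invariant section, whose zeros we remove in the same way.
\end{proof}

We call $W$ a \emph{chart at $x$}. Write $q:W\to W\git G\subset\CC^l$ for the
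quotient, with $q(o)=0$. Each fiber of $q$ contains exactly one closed orbit, which
lies in the closure of every orbit of that fiber. Let $Z'$ be the union of the
images of all charts. It is a Zariski open neighborhood of $\Sigma$.

\begin{lem}\label{closed}
Let $z\in Z$ be K-polystable. In any chart, the orbits lying over $Gz$ are closed.
Consequently $\ov{Gz}\cap Z'\subset Gz$, and $Gz$ meets $\Sigma$.
\end{lem}

\begin{proof}
Let $f(w)=z$. By the Hilbert--Mumford criterion, a one-parameter subgroup
degenerates $w$ to a point $w'$ with closed orbit. It fixes $\sigma(w')$, so the
resulting normal test configuration has Donaldson--Futaki invariant zero.
Therefore $f(w')\in Gz$. As $f$ is quasi-finite, $\dim Gw'=\dim Gw$, and so
$Gw=Gw'$. Thus $f^{-1}(Gz)$ is a finite union of closed orbits. Since $f$ is open,
$f^{-1}(\ov{Gz})=f^{-1}(Gz)$. The last assertion follows from Corollary
\ref{semistable}.
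\end{proof}

\subsection{Zariski openness}

\begin{prop}\label{gap}
There is $t_0<1$ such that, for $z\in\Zsm$, the inequality $R(X_z)>t_0$ implies
$R(X_z)=1$. In particular, every point of $U_{t_0}\cap\Zsm$ is K-semistable.
\end{prop}

\begin{proof}
Choose finitely many charts, and a compact set $Q$ in each, such that the sets
$f(Q)$ cover a neighborhood of $\Sigma$. For $t_0$ close to $1$ they cover
$\Sigma_{t_0}$. By Proposition \ref{limit} and compactness, we can also arrange
that $|D(\omega,\sigma(w))|\le C$ whenever $w\in Q$ and $f(w)\in\Zsm$ is a Tian
point of a metric $\omega$ with $\Ric\omega>t_0\omega$.

Suppose $R(X_z)>t_0$, and let $\varphi_t$ solve \eqref{aubin} with
$\theta=\theta_z$ and $t_0\le t<R(X_z)$. A Tian point of $\omega_{\varphi_t}$ has
the form $gz=f(w)$ with $w\in Q$. Hence
$|D(\omega_{\varphi_t},\sigma(g^{-1}w))|\le C$. The point $g^{-1}w$ lies in the
finite set $f^{-1}(z)$, so \eqref{ding} shows that $D_1(\varphi_t)$ is bounded
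independently of $t$. Since $L_t(\varphi_t)=0$, we have
$E(\varphi_t)=-D_t(\varphi_t)\ge0$. Jensen's inequality now gives
\[
D_1(\varphi_t)=-\log\int e^{-(1-t)\varphi_t}\MA(\varphi_t)-E(\varphi_t)
\le-(1-t)(I-J)(\varphi_t).
\]
By Theorem \ref{classical}(1), $R(X_z)=1$. Then $Gz$ meets every $\Sigma_t$, so
$X_z$ is K-semistable by Corollary \ref{semistable}. By \eqref{Ut} this applies to
all $z\in U_{t_0}\cap\Zsm$.
\end{proof}

\subsection{Uniqueness of the limit}

\begin{prop}\label{trap}
Let $z(s)$ be a smoothing of $x\in\Sigma$, and let $w(s)$ be its local lift to a
chart at $x$, with $w(0)=o$. Let $\Omega\Subset W$ be an open neighborhood of
$\K o$. Then for each $t$ close enough to $1$,
\[
\emptyset\ne A_t(z(s))\,w(s)\subset\Omega\qquad\text{for all small }s\ne0 .
\]
\end{prop}

\begin{proof}
For $t$ close to $1$ we claim that
\begin{equation}\label{barrier}
Go\cap f^{-1}(\Sigma_t)\subset\Omega,\qquad
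0\notin q\bigl(\partial\Omega\cap f^{-1}(\Sigma_t)\bigr).
\end{equation}
By Lemma \ref{closed} and \eqref{oneorbit}, the compact sets
$\ov{Gx}\cap\Sigma_t$ decrease to $\K x$. The set $f(\Omega\cap Go)$ is a
neighborhood of $\K x$ in $\ov{Gx}$, and this gives the first claim. A point of
$q^{-1}(0)\cap f^{-1}(\Sigma)$ has closed orbit by Lemma \ref{closed}. So it lies
in $Go$, hence in $\K o$, and not in $\partial\Omega$. The second claim follows by
compactness of $\partial\Omega$.

By Proposition \ref{estimate} there are $g_s\in A_t(z(s))$ in a compact set. Every
limit point of $g_sw(s)$ as $s\to0$ lies in $Go\cap f^{-1}(\Sigma_t)$. So
$A_t(z(s))w(s)$ meets $\Omega$ for small $s$. This set lies in $f^{-1}(\Sigma_t)$,
and $q$ takes on it the single value $q(w(s))$, which tends to $0$. By
\eqref{barrier} it misses $\partial\Omega$ for small $s$. It is connected by Lemma
\ref{connected}, so it lies in $\Omega$.
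\end{proof}

\begin{cor}\label{unique}
Let $z(s)$ and $z'(s)$ be smoothings of $x,x'\in\Sigma$, with $z'(s)\in Gz(s)$ for
$s\ne0$. Then $\K x=\K x'$.
\end{cor}

\begin{proof}
The sets $A_t(z(s))z(s)$ and $A_t(z'(s))z'(s)$ are equal. By Proposition
\ref{trap}, every neighborhood of $\K x$ therefore meets every neighborhood of
$\K x'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Take $r$ sufficiently divisible for $\cX$ and $\cX'$, and shrink $S$. The families
then define smoothings $z(s)$ and $z'(s)$. By Lemma \ref{closed} we can translate
them so that their centers $x$ and $x'$ lie in $\Sigma$. So $\cX_0$ has a weak
K\"ahler--Einstein metric, and (ii) is Corollary \ref{unique}.

If $\cX_s$ is K-polystable, it is K\"ahler--Einstein for the same reason. Its
K\"ahler--Einstein metrics satisfy $\Ric\omega>t\omega$ for all $t<1$. By
Proposition \ref{trap} their Tian points tend to $\K x$ as $s\to0$. By Theorem
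\ref{pc0}, every Gromov--Hausdorff limit is then $\cX_0$ with a weak
K\"ahler--Einstein metric. This metric is unique up to automorphisms, which proves
(iii).

The fibers with $z(s)\in U_{t_0}$ are K-semistable by Proposition \ref{gap}. Shrink
$S$ so that $z(S)\subset U_{t_0}\cap Z'$, and suppose that $\Aut(\cX_0)$ is
discrete. Then all stabilizers in $W=G\times_{G_x}Y$ are finite, so all orbits in
$W$ are closed. Fix a small $s\ne0$. By Propositions \ref{gap} and \ref{trap}, the
decreasing sets $A_t(z(s))w(s)$ are nonempty and lie in $\Omega$ as $t\to1$. So
$Gw(s)$ meets $f^{-1}(\Sigma)$, and $Gz(s)$ is closed in $Z'$ by Lemma
\ref{closed}. The set of $s\in S$ for which $Gz(s)$ is closed in $Z'$ and has finite
stabilizer is constructible. It contains all small $s$, so it is a Zariski
neighborhood of $0$. For such $s$ the orbit $Gz(s)$ meets $\Sigma$ by Corollary
\ref{semistable}. Thus $\cX_s$ is K-polystable with finite automorphism group,
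that is, K-stable. This proves (i). \qed

\section{The moduli space}\label{s-moduli}

\subsection{Local structure and the good quotient}

Let $\Zss\subset Z$ be the set of K-semistable points. We first restate Corollary
\ref{unique} for sequences.

\begin{lem}\label{sequences}
If $z_i\to x\in\Sigma$, $z_i'\to x'\in\Sigma$ and $z_i'\in\ov{Gz_i}$, then
$\K x=\K x'$.
\end{lem}

\begin{proof}
The point $(x,x')$ is in the closure of the constructible set
$\{(z,gz):z\in\Zsm,\ g\in G\}$. Apply Corollary \ref{unique} to a curve in this set
that tends to $(x,x')$.
\end{proof}

In particular $\ov{Gz}\cap\Sigma$ is a single $\K$-orbit for $z\in\Zss$. This
defines a map $p:\Zss\to\Sigma/\K$, which is constant on orbit closures.

\begin{prop}\label{local}
In a chart, $f$ is injective on a $G$-invariant open neighborhood $O$ of $o$. For
all $w$ near $o$, the fiber of $q$ through $w$ lies in $O$, and $f$ maps it onto a
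fiber of $p$.
\end{prop}

\begin{proof}
Since $f$ is a local homeomorphism and is injective on $\K o$, it is injective on
an open neighborhood $\Omega\Subset W$ of $\K o$. Consider the constructible set
\[
T=\{(w,w'): f(w)\in\Zsm,\text{ and } gf(w)=f(w'),\ gw\ne w'
\text{ for some }g\in G\}.
\]
If $(o,o)\in\ov T$, apply Proposition \ref{trap} to both components of a curve in
$T$ tending to $(o,o)$. We obtain $(w,w')\in T$, with $g$ as above, and
$h\in A_t(f(w'))$ such that $hw'$ and $hgw$ lie in $\Omega$; here we use
$hg\in A_t(f(w))$. These two points have the same image, so $gw=w'$, a
contradiction. Thus $T$ misses $O_0\times O_0$ for some open $O_0\ni o$. On
$O=GO_0$ the map $f$ is injective over the dense set $\Zsm$. Being a local
homeomorphism, it is injective on $O$.

Let $Q\subset O$ be a compact neighborhood of $\K o$. Let $w$ be near $o$ with
$f(w)\in\Zsm$. Then $\ov{Gf(w)}$ meets $\Sigma$ by Proposition \ref{gap} and
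Corollary \ref{semistable}, and the intersection lies in $f(Q)$ by Lemma
\ref{sequences}. As $f|_O$ is an open embedding, $\ov{Gw}$ meets
$Q\cap f^{-1}(\Sigma)$. So $q(w)$ belongs to the compact set
$q(Q\cap f^{-1}(\Sigma))$. By density this holds for every $w$ near $o$.

For such $w$, choose $w'\in Q\cap f^{-1}(\Sigma)$ with $q(w')=q(w)$. By Lemma
\ref{closed}, $Gw'$ is the closed orbit of this fiber. So the fiber lies in $O$ and
maps into $p^{-1}(\K f(w'))$. Conversely, if $f(w')\in\ov{Gz}$, then $z$ lies in
the invariant open set $f(O)$, and its lift to $O$ has $w'$ in its orbit closure.
\end{proof}

So $\Zss$ is a neighborhood of $\Sigma$ and contains some $\Sigma_{t_1}$. By
\eqref{Ut}, $\Zss=U_{t_1}$ is Zariski open. We now use the same general criterion
as \cite{LWX19}, stated for quotient stacks.

\begin{thm}[{\cite[Theorem 1.2 and \S2]{AFS17}}]\label{afs}
Let $G$ act on a separated scheme $P$ of finite type in which all orbit closures
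are affine. Suppose that for every closed orbit $Gx$ there is an equivariant
\'etale map $f:W=G\times_{G_x}Y\to P$, with $Y$ affine and $x\in f(W)$, which
preserves stabilizers and sends closed orbits to closed orbits. Then $[P/G]$ has a
good moduli space $M$, an algebraic space of finite type. The maps $W\git G\to M$
are \'etale, and $W=P\times_M(W\git G)$.
\end{thm}

\begin{prop}\label{good}
The stack $[\Zss/G]$ has a proper good moduli space $M$, whose points are the
$\K$-orbits in $\Sigma$.
\end{prop}

\begin{proof}
By Proposition \ref{local}, for $w$ near $o$ we have $f(w)\in\Zss$ and
$G_w=G_{f(w)}$, and $f$ maps $\ov{Gw}$ isomorphically onto the closure of $Gf(w)$
in $\Zss$. Every orbit in $\Zss$ contains such a point $f(w)$ for some chart. So
all orbit closures in $\Zss$ are affine, and the closed orbits are those that meet
$\Sigma$. Consider the set of $w\in W$ such that $f(w)\notin\Zss$, or
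$G_w\ne G_{f(w)}$, or $Gw$ is closed but $Gf(w)$ is not closed in $\Zss$. It is
invariant and constructible, and its closure misses $o$. We remove it by inverting
an invariant function. Now Theorem \ref{afs} applies and gives $M$.

To prove that $M$ is separated, take two maps from a pointed smooth curve to $M$
that agree away from $0$. A curve germ through $0\in W\git G$ lifts, after a finite
base change, to a germ through $o$. Indeed, $q$ sends invariant closed sets to
closed sets, also after base change, so $o$ is in the closure of the preimage of
the punctured germ. Our two maps thus lift to curves $w(s)\to o$ and $w'(s)\to o'$
in charts at points $x,x'\in\Sigma$. For $s\ne0$ the orbit closures of their images
share a point of $\Sigma$. Lemma \ref{sequences}, applied to a limit of these
points, gives $\K x=\K x'$. So we may use the same chart for both curves.
Proposition \ref{local} then gives $q(w(s))=q(w'(s))$ for small $s$, and the two
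maps agree. Finally, $M$ is the image of the compact set $\Sigma$, so it is proper.
\end{proof}

\subsection{Projectivity}

From now on the charts are those used in the last proof. Stabilizers act trivially
on $\lambda|_{\Zss}$, so it descends to a line bundle $\Lambda$ on $M$
\cite[Theorem 10.3]{Alp13}. The formula
$\|e\|^2=\exp(-m\kappa D(\omega_\KE,e))$ on $\lambda|_\Sigma$ defines a metric on
$\Lambda$. On $B=W\git G$ its weight is $m\kappa\Psi$, where
\[
\Psi(q(w))=D(\omega_\KE,\sigma(w))\qquad\text{for }w\in f^{-1}(\Sigma).
\]
The right side is continuous in $w$, by Proposition \ref{limit} and a diagonal
argument. The map $q:f^{-1}(\Sigma_{t_1})\to B$ is proper, being a base change of
$\Sigma_{t_1}\to M$. Hence $\Psi$ is continuous. Properness and Proposition
\ref{limit} also show that, if $f(w)\in\Zsm$ and $\omega_t$ are metrics on
$X_{f(w)}$ with $\Ric\omega_t>t\omega_t$, then
\begin{equation}\label{Psi}
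D(\omega_t,\sigma(w))\longrightarrow\Psi(q(w))\qquad\text{as }t\to1 .
\end{equation}

\begin{prop}\label{wp}
For each open $B'\Subset B$ there is $\epsilon>0$ such that
$\Psi\circ q-\epsilon|q|^2$ is subharmonic along every holomorphic disc $w(s)$ in
$q^{-1}(B')\cap f^{-1}(\Zsm)$.
\end{prop}

\begin{proof}
Put $z(s)=f(w(s))$, and normalize the Fubini--Study weight $\psi$ on the family
over the disc so that $e^{-\psi}=\mu$ on each fiber. All fibers have $R=1$. For
$t\in[t_1,1)$ solve \eqref{aubin} fiberwise, and put $\phi=\psi+\varphi_t$ and
\[
\Psi_t(s)=-\frac1{m\kappa}\log\|\sigma(w(s))\|_\phi^2
=D(\theta_{z(s)},\sigma(w(s)))+D_t(\varphi_t).
\]
As $t\to1$, the number $D_t(\varphi_t)=\min D_t$ decreases to $\inf D_1$. Since
$\inf D_1\le D_1(\varphi_t)\le D_t(\varphi_t)$, \eqref{Psi} shows that $\Psi_t$
decreases to $\Psi\circ q\circ w$.

\smallskip\noindent\emph{Step 1: curvature.}
Let $v=\partial_s-\phi_{s\bar j}\phi^{\bar ji}\partial_i$ be the horizontal lift of
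$\partial_s$, and put $c=\partial\bar\partial\phi(v,\bar v)$. With respect to the
fiber metric $\phi_{i\bar j}$, Schumacher's identity \cite{Sch12} reads
\[
\partial\bar\partial\log\det(\phi_{i\bar j})(v,\bar v)
=\phi^{\bar ji}c_{i\bar j}+|\bar\partial v|^2 .
\]
(At a point where $\phi_{s\bar j}=0$ and $\phi_{i\bar j}=\delta_{ij}$, both sides
equal $\sum\phi_{i\bar is\bar s}-\sum|\phi_{i\bar js}|^2$.) By \eqref{aubin} the
left side is $-tc-(1-t)\partial\bar\partial\psi(v,\bar v)$. The curvature formula
for the Deligne pairing says that
$\partial_s\partial_{\bar s}\Psi_t=-\int c\MA(\varphi_t)$. The weight $\psi$ is
semipositive up to a smooth function of $s$. Integrating over the fiber, we get
\begin{equation}\label{curvature}
t\,\partial_s\partial_{\bar s}\Psi_t\ge\|\bar\partial v\|_{L^2}^2-(1-t)C_w
\end{equation}
locally on the disc, with $C_w$ independent of $t$.

\smallskip\noindent\emph{Step 2: we have
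$|\partial_s(q\circ w)|\le C\|\bar\partial v\|_{L^2}$, with $C$ depending only on
$B'$.}
It suffices to prove this at $s=0$. Extend an orthonormal basis of
$H^0(X_{z(0)},-rK)$ to a holomorphic frame $y_j(s)$. By adding terms
$s\sum_lc_{jl}y_l(s)$, we can make each $\eta_j=\nabla_vy_j|_{s=0}$ orthogonal to
the holomorphic sections. As $v$ is horizontal, $\bar\partial\eta_j$ is the
contraction of $\bar\partial v$ with $\nabla y_j$. Since $\Ric>0$, H\"ormander's
estimate and \eqref{bergman} give
\[
\|\eta_j\|_{L^2}\le C\|\bar\partial\eta_j\|_{L^2}\le C\|\bar\partial v\|_{L^2}.
\]
Re-embedding by this frame replaces $w(s)$ by a curve $\tilde w(s)=g(s)w(s)$. It
has the same image under $q$, and $\tilde w(0)$ lies in the fixed compact set
$f^{-1}(\Sigma_{t_1})\cap q^{-1}(\ov{B'})$.

Embed $\ov Z$ in a Grassmannian by the ideals in a fixed large degree $k$. Let
$P_s$ be a holomorphic family of forms of degree $k$ with $P_s(y(s))=0$. The
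velocity of $f(\tilde w(s))$ at $0$ is the linear map that sends $P_0$ to the class
of $\dot P_0$ in $\cE_k$. Applying $\nabla_v$ to the equation, we find
\[
\dot P_0(y)=-\sum_j(\partial_jP_0)(y)\,\eta_j,\qquad\text{so}\qquad
\|\dot P_0(y)\|_{L^2}\le C\,|P_0|\,\|\bar\partial v\|_{L^2}.
\]
By \eqref{bergman}, the Fubini--Study Hermitian metric of the new embedding is
uniformly equivalent to $e^{-r\phi}$, and its curvature is at most
$C\omega_{\varphi_t}$. So the same bound holds for the Fubini--Study $L^2$ norm of
$\dot P_0$. That norm is uniformly equivalent to the metric of $\cE_k$ over the
compact set $\Sigma_{t_1}\subset Z$. Hence the velocity has length at most
$C\|\bar\partial v\|_{L^2}$. Locally, $q\circ f^{-1}$ extends holomorphically to
the Grassmannian, and Step 2 follows by compactness.

\smallskip
Combine Step 2 with \eqref{curvature} and let $t\to1$.
\end{proof}

\begin{cor}\label{ample}
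The line bundle $\Lambda$ is ample. In particular, $M$ is a projective scheme.
\end{cor}

\begin{proof}
Over a smooth dense Zariski open subset of $B$, the map $q$ has local holomorphic
sections with values in $f^{-1}(\Zsm)$. There $\Psi(b)-\epsilon|b|^2$ is psh on
$B'$, by Proposition \ref{wp}. Being continuous, it is psh on the whole
normalization of $B'$. Let $Y\subset M$ be an integral closed subspace of dimension
$j>0$. Choose a projective manifold that maps to the normalization of $M$ and is
generically finite onto $Y$. On it, the pullback of $\Lambda$ has a continuous
semipositive metric, whose curvature dominates a K\"ahler form on some nonempty
open set. By Bedford--Taylor theory $\Lambda^j\cdot Y>0$. The Nakai--Moishezon
criterion for algebraic spaces \cite[Theorem 3.11]{Kol90} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{moduli}}

We add a subscript to record $r$. First we check that every smoothable K-semistable
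$X$ with the given Hilbert polynomial occurs in $\Zss_r$. It occurs in $\Zss_{r'}$
for some multiple $r'$ of $r$, so it degenerates to a member $Y$ of $\Sigma_{r'}$.
By Theorem \ref{pc0}, $Y$ also occurs in $\Sigma_r$, so $-rK_Y$ is Cartier and very
ample. In a $\QQ$-Gorenstein family of $\QQ$-Fano varieties over a smooth curve,
this property spreads from one fiber to a neighborhood of it in the total space.
The reason is that $\cO(-rK)$ is Cohen--Macaulay \cite[Corollary 5.25]{KM98} and has
no higher cohomology on the fibers. Apply this first to the degeneration of $X$ to
$Y$, and then to a smoothing of $X$. We find that $X$ occurs in $\Zss_r$. Thus $Z^*$
is the seminormalization of $\Zss_r$.

The map $Z^*\to\Zss_r$ is finite, bijective and equivariant. So $[Z^*/G]$ has a good
moduli space $M^*_r$, which is finite and bijective over $M_r$ \cite[\S4]{Alp13}. It
is projective by Corollary \ref{ample}. It is seminormal because the ring of
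invariants of a seminormal ring is seminormal. By Lemma \ref{closed} and
\eqref{oneorbit}, its points are the isomorphism classes of K-polystable members.

Finally, if $r$ divides $r'$, re-embedding the universal family gives a morphism
$M^*_r\to M^*_{r'}$. It is proper and bijective, its source is reduced, and its
target is seminormal. Hence it is an isomorphism. \qed

\section{Appendix: continuity of the volume forms}

The following lemma is well known; compare \cite{Li17,PT23}. Write $\mu_z$ for the
probability measure on $X_z$ associated with $\theta_z$.

\begin{lem}\label{measures}
For a smoothing $z(s)$, we have $\mu_{z(s)}\to\mu_{z(0)}$ weakly on $\PP^N$ as
$s\to0$.
\end{lem}

\begin{proof}
Let $\cX$ be the total space, and let $\psi$ be a Fubini--Study weight on
$-K_{\cX/S}$. The fiber measures $e^{-\psi}$ converge locally along
$\cX_0^{\rm reg}$. So it suffices to show that their mass near $\cX_0^{\rm sing}$
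is uniformly small.

The pair $(\cX,\cX_0)$ is plt by inversion of adjunction \cite[Theorem 5.50]{KM98}.
Take a log resolution that is an isomorphism away from $\cX_0^{\rm sing}$. Near a
point of its central fiber, choose coordinates $\zeta_0,\dots,\zeta_n$ with
$s=\prod\zeta_j^{m_j}$ and $m_0>0$. If the strict transform of $\cX_0$ passes
through the point, take it to be $\{\zeta_0=0\}$. Let $\nu_j$ be the log
discrepancy of $\{\zeta_j=0\}$ for $(\cX,\cX_0)$. It is zero for the strict
transform and positive otherwise. Each fiber over $s\ne0$ projects at most
$m_0$-to-one to the coordinates $\zeta_1,\dots,\zeta_n$. In these coordinates
$e^{-\psi}$ has density at most
\[
C\,|\zeta_0|^{2\nu_0}\prod_{j\ge1}|\zeta_j|^{2\nu_j-2}.
\]
So if $\{\zeta_j=0\}$ is exceptional, the mass of $\{|\zeta_j|<\varepsilon\}$ is
$O(\varepsilon^{2\nu_j})$, uniformly in $s$.
\end{proof}

\end{document}
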